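\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\def\dcl{\mathrm{dcl}}
\def\acl{\mathrm{acl}}
\def\cl{\mathrm{cl}}
\def\bdd{\mathrm{bdd}}
\def\cb{\mathrm{Cb}}
\def\tp{\mathrm{tp}}
\def\lstp{\mathrm{lstp}}
\def\Aut{\mathrm{Aut}}
\def\M{\mathfrak M}
\def\N{\mathcal N}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
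\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\pf{\par\noindent{\em Proof: }}
\def\pfclaim{\par\noindent{\em Proof of Claim: }}

\begin{document}
\title{Non Plus Ultra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study how far ultraimaginaries can be eliminated in simple theories. For a supersimple ultraimaginary we compute the least $\alpha$ such that it is eliminable up to rank $<\omega^\alpha$. We extend Wagner's feeble elimination to all tame ultraimaginaries analysable in types of rank $<\omega^{\alpha+1}$, of any arity and without supersimplicity, and show that this bound is optimal in every supersimple theory. In finite rank, an ultraimaginary is tame if and only if it is interbounded with a hyperimaginary. The underlying result is a chain condition which characterizes the types having canonical bases over all ultraimaginaries.
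\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to find out how much of an ultraimaginary, i.e.\ of a class modulo an arbitrary invariant equivalence relation, can be captured by hyperimaginaries in a simple theory. Ultraimaginaries were used in the work on the group configuration \cite{bytw}, and Ben Yaacov \cite{by} proved that independence cannot be extended to all of them with its usual properties. Wagner \cite{plus} singled out the {\em tame} ones, for which independence has finite character, and proved {\em feeble elimination} \cite[Theorem 4.6]{plus}: An ultraimaginary with a representative of $SU$-rank $<\omega^{\alpha+1}$ is {\em $\alpha$-eliminable}, that is, one of its representatives has rank $<\omega^\alpha$ over all the others. For $\alpha=0$ this is {\em weak} elimination, or interboundedness with a hyperimaginary. Hanson \cite{ha} has since studied ultraimaginary bounded closures in arbitrary theories, but as far as we know Wagner's theorem has remained the best elimination result. It bounds the exponent only from above, its optimality rests on examples, and it does not apply to tame ultraimaginaries without a representative of ordinal rank. We shall deal with these three points.

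In Section \ref{sec2} we define the closure $\cl_\Sigma(e)$ of an ultraimaginary $e$ with respect to an invariant family $\Sigma$ of types; this gives a notion of elimination modulo $\Sigma$ in any simple theory. In Section \ref{sec3} we show that a tuple is independent of {\em every} ultraimaginary $e$ over $\cl_\Sigma(e)$ if and only if its type satisfies a chain condition dual to supersimplicity (Theorem \ref{noeth}). With no hypothesis at all, independence over $\bdd(e)$ still holds in the limit (Theorem \ref{limit}). This extends a lemma of Lascar from finite rank to all simple theories.

Section \ref{sec4} contains the exact form of feeble elimination (Theorem \ref{order}): If $a$ is any representative of $e$ of ordinal rank, then the least $\alpha$ such that $e$ is $\alpha$-eliminable is the smallest exponent in the Cantor normal form of
$$\sup\{SU(a/b)+1:\mbox{$b$ a representative of $e$}\}.$$
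Wagner's bound is the largest exponent of $SU(a)$, and the gap can be arbitrarily large already in differential fields.

In Section \ref{sec5} we remove the assumption of ordinal rank. In any simple theory, a tame ultraimaginary analysable in types of rank $<\omega^{\alpha+1}$ is $\alpha$-eliminable (Theorem \ref{tame} and Corollary \ref{tamerank}). For $\alpha=0$ tameness is also necessary, so in finite rank we obtain the criterion for tameness which was missing in \cite{plus}. A supersimple theory $\alpha$-eliminates all tame ultraimaginaries if {\em and only if} its finite tuples have rank $<\omega^{\alpha+1}$ (Corollary \ref{super}). Finally, among simple theories with elimination of hyperimaginaries, we characterize those in which every $e$ that is tame over $\bdd(e)$ is weakly eliminable: They are the theories whose unbounded types are all non-orthogonal to types of rank $1$ (Theorem \ref{converse}). We do not know whether this last characterization holds with tameness over all sets, or without elimination of hyperimaginaries.

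Throughout, $T$ is a complete simple theory with monster model $\M$. Tuples and sets are small and hyperimaginary unless we say otherwise, and we treat $\bdd(A)$ as a single hyperimaginary. We use the forking calculus and canonical bases as in \cite{wa00}.

\section{Ultraimaginaries and closures}\label{sec2}

The following notions are taken from \cite{plus}, except that we also consider tameness over a single set.

\begin{definition}
An {\em ultraimaginary} is a class $e$ of an $\emptyset$-invariant equivalence relation on tuples. A hyperimaginary $b$ is a {\em representative} of $e$ if all automorphisms fixing $b$ stabilize $e$, and $e$ is {\em supersimple} if it has a representative of ordinal $SU$-rank. We write $e\ind_CB$, or $B\ind_Ce$, if $b\ind_CB$ for some representative $b$ of $e$.

We call $e$ {\em tame over $C$} if $e\ind_CB$ holds whenever $e\ind_CB_0$ for all finite $B_0\subseteq B$. It is {\em tame} if it is tame over every small set.
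\end{definition}

The pair $eB$ is again an ultraimaginary; its representatives are those representatives of $e$ over which $B$ is definable. We shall often use that a conjugate of a representative of $e$ over another representative is itself a representative.

\begin{fact}\label{descent}\cite[Remark 3.1 and Lemma 3.4]{plus}
If $b$ and $b'$ are representatives of $e$ and $b\ind_cb'$, then $\bdd(c)$ is a representative of $e$.
\end{fact}

Let $\Sigma$ be an $\emptyset$-invariant family of partial types. A type $\tp(a/A)$ is {\em $\Sigma$-internal} if $a\in\dcl(B\bar b)$ for some $B\supseteq A$ with $a\ind_AB$ and some tuple $\bar b$ of realizations of types in $\Sigma$ over $B$. It is {\em $\Sigma$-analysable} if $a\in\bdd(A,a_i:i<\lambda)$ for a sequence such that every $\tp(a_i/A,a_j:j<i)$ is $\Sigma$-internal. The class of all $a$ with $\tp(a/A)$ $\Sigma$-analysable is the {\em $\Sigma$-closure} $\cl_\Sigma(A)$. It contains $\bdd(A)$, and $B\subseteq\cl_\Sigma(A)$ implies $\cl_\Sigma(B)\subseteq\cl_\Sigma(A)$.

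\begin{fact}\label{closure}\cite[Lemma 3.5.5]{wa00}, \cite[Section 3]{pw}
If $a\ind_AB$, then $\cl_\Sigma(Aa)\ind_{\cl_\Sigma(A)}\cl_\Sigma(AB)$.
\end{fact}

These closures need not be small. For a large class $C$ we understand $a\ind_CB$ to mean that $a\ind_{C_0}CB$ for some small $C_0\subseteq C$; by local character the usual rules remain valid. We put
$$a\ind^\Sigma_AB\quad\Leftrightarrow\quad a\ind_{\cl_\Sigma(A)}B.$$
By Fact \ref{closure}, applied over a large enough small subset of $\cl_\Sigma(A)$, this is equivalent to $\cl_\Sigma(Aa)\ind_{\cl_\Sigma(A)}\cl_\Sigma(AB)$. So $\ind^\Sigma$ is implied by $\ind$, is symmetric, has finite character, and is transitive:
$$a\ind^\Sigma_ABB'\quad\Leftrightarrow\quad a\ind^\Sigma_AB\ \mbox{ and }\ a\ind^\Sigma_{AB}B'.$$
Moreover, if $a\ind^\Sigma_AB$ and $a\in\cl_\Sigma(AB)$, then $a\in\cl_\Sigma(A)$.

\begin{definition}
The {\em $\Sigma$-closure} of an ultraimaginary $e$ is
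$$\cl_\Sigma(e)=\bigcap\{\cl_\Sigma(b):\mbox{$b$ a representative of $e$}\}.$$
We say that $e$ is {\em $\Sigma$-eliminable} if it has a representative in $\cl_\Sigma(e)$.
\end{definition}

\begin{lemma}\label{basic}
Let $a$ be a representative of $e$, and $c=\cb(a/\cl_\Sigma(e))$. Then $\cl_\Sigma(e)=\cl_\Sigma(c)$. Moreover, $e$ is $\Sigma$-eliminable if and only if $a\ind_{\cl_\Sigma(e)}e$, and in this case $\bdd(c)$ is a representative of $e$.
\end{lemma}
\pf Put $C=\cl_\Sigma(e)$. Then $c\in C$, so $\cl_\Sigma(c)\subseteq C$. Any $x\in C$ satisfies $x\ind_ca$ and $x\in\cl_\Sigma(a)$, whence $x\in\cl_\Sigma(c)$.

If $C$ contains a representative, then trivially $a\ind_Ce$. Conversely, if $a\ind_Cb$ for a representative $b$, then $a\ind_cb$, and $\bdd(c)$ is a representative by Fact \ref{descent}.\qed

\smallskip
When $\Sigma$ is the family $\Sigma_\alpha$ of all types of $SU$-rank $<\omega^\alpha$, we write $\cl_\alpha$, $\ind^\alpha$ and {\em $\alpha$-eliminable}. Note that $\cl_0(A)=\bdd(A)$. Accordingly we write $\bdd(e)$ for $\cl_0(e)$, and say {\em weakly eliminable} for $0$-eliminable. By Lemma 4.3 of \cite{plus}, $\bdd(e)$ consists of the hyperimaginaries bounded over $e$, so $e$ is weakly eliminable exactly if it is interbounded with a hyperimaginary.

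\begin{fact}\label{su}\cite[Section 5.1]{wa00}
\begin{enumerate}
\item $SU(a/Ab)+SU(b/A)\le SU(ab/A)\le SU(a/Ab)\oplus SU(b/A)$, with equality on the right if $a\ind_Ab$ (the Lascar inequalities).
\item If $\beta\le SU(a/A)<\infty$, there is $B\supseteq A$ with $SU(a/B)=\beta$.
\item If $SU(a/A)<\infty$ and $B\supseteq A$, then $\cb(a/B)$ is bounded over $A$ and a finite initial segment of a Morley sequence in $\lstp(a/B)$. In particular it has ordinal rank over $A$.
\end{enumerate}
\end{fact}

If $SU(a/A)=\omega^\alpha\gamma+\delta$ with $\delta<\omega^\alpha$, we put $SU_\alpha(a/A)=\gamma$. The next lemma is well known; we include the argument.

\begin{lemma}\label{rank}
If $SU(a/A)<\infty$, then $SU(a/\cl_\alpha(A))=\omega^\alpha\cdot SU_\alpha(a/A)$. Hence $a\in\cl_\alpha(A)$ if and only if $SU(a/A)<\omega^\alpha$, and $a\ind^\alpha_AB$ if and only if $SU_\alpha(a/AB)=SU_\alpha(a/A)$.
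\end{lemma}
\pf Put $\gamma=SU_\alpha(a/A)$. For $B\supseteq A$ and $SU(b/B)<\omega^\alpha$ the Lascar inequalities give $SU_\alpha(a/Bb)=SU_\alpha(a/B)$. As the rank over the union of a chain is the minimum of the ranks, the same holds for arbitrary tuples of such $b$. It then holds if $\tp(b/B)$ is $\Sigma_\alpha$-internal, since the auxiliary parameters can be chosen independent of $ab$ over $B$, and by induction if $\tp(b/B)$ is $\Sigma_\alpha$-analysable. So $SU(a/\cl_\alpha(A))\ge\omega^\alpha\gamma$.

For the other inequality take $B\supseteq A$ with $SU(a/B)=\omega^\alpha\gamma$. Put $b=\cb(a/B)$, and let $\bar a$ be an initial segment of finite length $n$ of a Morley sequence in $\lstp(a/B)$ with $b\in\bdd(A\bar a)$. Then $SU(\bar a/Ab)$ is the $n$-fold natural sum of $\omega^\alpha\gamma$, and $SU(\bar a/A)$ is at most the $n$-fold natural sum of $SU(a/A)$. Therefore
$$SU(\bar a/Ab)+SU(b/A)\le SU(\bar a/A)<SU(\bar a/Ab)+\omega^\alpha.$$
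Thus $b\in\cl_\alpha(A)$, and $SU(a/\cl_\alpha(A))\le SU(a/Ab)=\omega^\alpha\gamma$.\qed

\begin{remark}\label{agree}
If $e$ is supersimple and $\alpha$-eliminable, then by Lemma \ref{basic} and Fact \ref{su}(3) it has a representative $c\in\cl_\alpha(e)$ of ordinal rank, and $SU(c/b)<\omega^\alpha$ for all representatives $b$ by Lemma \ref{rank}. So for supersimple ultraimaginaries our definition agrees with \cite[Definition 4.4]{plus}.
\end{remark}

\section{Independence from ultraimaginaries}\label{sec3}

A hyperimaginary $a$ is always independent of a set $B$ over $\bdd(B)$. For an ultraimaginary $e$ in place of $B$ this may fail, and by Lemma \ref{basic} elimination is a special case of the question when it holds. If $a\ind_{\cl_\Sigma(e)}e$, we may think of $\cb(a/\cl_\Sigma(e))$ as the canonical base of $a$ over $e$, modulo $\Sigma$.

We start with a criterion. The idea of placing a canonical base in the closures of two representatives comes from Wagner's proof of feeble elimination. Here the tuple $a$ need not be a representative, and no rank is involved.

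\begin{lemma}\label{key}
Let $b$ be a representative of $e$, and $a$ any tuple. Suppose that every representative $b'$ with $a\ind^\Sigma_bb'$ satisfies $a\ind^\Sigma_{b'}b$. Then $a\ind_{\cl_\Sigma(e)}b$.
\end{lemma}
\pf Put $d=\cb(a/\cl_\Sigma(b))$, and consider any representative $b'$. Choose $b''\equiv_{bd}b'$ with $b''\ind_{bd}a$. Then $b''$ is a representative, and $a\ind^\Sigma_bb''$ since $d\in\cl_\Sigma(b)$. By assumption $a\ind^\Sigma_{b''}b$. So $\tp(a/\cl_\Sigma(bb''))$ forks neither over $\cl_\Sigma(b)$ nor over $\cl_\Sigma(b'')$. The former shows that its canonical base is $d$, and the latter that $d\in\cl_\Sigma(b'')$. Hence $d\in\cl_\Sigma(b')$.

As $b'$ was arbitrary, $d\in\cl_\Sigma(e)\subseteq\cl_\Sigma(b)$, and the result follows from $a\ind_d\cl_\Sigma(b)$.\qed

\begin{definition}
A type $\tp(a/A)$ is {\em $\Sigma$-noetherian} if there is no descending chain $B_0\supseteq B_1\supseteq\cdots$ of sets containing $A$ such that $a\nind^\Sigma_{B_{n+1}}B_n$ for all $n<\omega$.
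\end{definition}

The property clearly passes to extensions of the type.

\begin{example}\label{exnoeth}
A type of rank $<\omega^{\alpha+1}$ is $\Sigma_\alpha$-noetherian, since its $SU_\alpha$-rank is finite, and by Lemma \ref{rank} would increase strictly along such a chain. But noetherian types need not have ordinal rank. Consider equivalence relations $(E_n:n<\omega)$, where each $E_n$-class splits into infinitely many $E_{n+1}$-classes. Forking of an element $a$ over $B$ is measured by the initial segment of the well-ordered sequence $a_{E_0},a_{E_1},\ldots,a$ which lies in $\bdd(B)$. So $\tp(a)$ is $\Sigma_0$-noetherian, although $SU(a)=\infty$.
\end{example}

\begin{theorem}\label{noeth}
The following are equivalent:
\begin{enumerate}
\item $\tp(a/A)$ is $\Sigma$-noetherian.
\item $a\ind_{\cl_\Sigma(e)}e$ for every ultraimaginary $e$ with $A\subseteq\bdd(e)$.
\end{enumerate}
In particular, an ultraimaginary with a representative of $\Sigma$-noetherian type is $\Sigma$-eliminable.
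\end{theorem}
\pf $(1)\Rightarrow(2)$ Suppose $e$ is a counterexample. By Lemma \ref{key}, for every representative $b$ there is a representative $b'$ with $a\ind^\Sigma_bb'$ and $a\nind^\Sigma_{b'}b$. We are free to conjugate $b'$ over $ab$. So we find representatives $(b_n:n<\omega)$ with
$$a\ind^\Sigma_{b_n}b_{n+1},\qquad a\nind^\Sigma_{b_{n+1}}b_n\qquad\mbox{and}\qquad b_{n+1}\ind_{ab_n}b_0\ldots b_{n-1}.$$
Then $b_{n+1}\ind^\Sigma_{b_n}ab_0\ldots b_{n-1}$, whence $a\ind^\Sigma_{b_m\ldots b_n}b_{n+1}$ for all $m\le n$. Put $B_m=A\cup\{b_n:n\ge m\}$. As $A\subseteq\bdd(b_m)$, transitivity and finite character yield $a\ind^\Sigma_{b_m}B_m$ for all $m$. Now $a\ind^\Sigma_{B_{m+1}}B_m$ would imply $a\ind^\Sigma_{b_{m+1}}b_m$. So the chain $(B_m:m<\omega)$ contradicts (1).

$(2)\Rightarrow(1)$ Suppose $(B_n:n<\omega)$ witnesses the failure of (1). As in Ben Yaacov's example \cite{by}, let $e$ be the class of this sequence modulo eventual equality. Every $B_n$ is a representative of $e$. Conversely, let $b$ be any representative, and $(B'_n:n<\omega)$ a conjugate of $(B_n:n<\omega)$ over $b$ which is independent of it over $b$. Then $B'_n=B_n$ for some $n$, so $B_n\subseteq\bdd(b)$. In particular $A\subseteq\bdd(e)$. If we had $a\ind_{\cl_\Sigma(e)}b$, then $a\ind_{\cl_\Sigma(e)}\cl_\Sigma(B_n)$, and
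$$\cl_\Sigma(e)\subseteq\cl_\Sigma(B_{n+1})\subseteq\cl_\Sigma(B_n)$$
would give $a\ind^\Sigma_{B_{n+1}}B_n$. So (2) fails.

The last assertion follows from Lemma \ref{basic}.\qed

\smallskip
Without a chain condition, independence over $\bdd(e)$ can still be approximated. We maximize local ranks lexicographically, as one does to find generic types of a group in a simple theory \cite{pi}.

\begin{theorem}\label{limit}
Let $e$ be any ultraimaginary, $a$ a real tuple, and $X$ the orbit of $a$ under the stabilizer of $e$. Then some global type finitely satisfiable in $X$ does not fork over $\bdd(e)$.
\end{theorem}
\pf Let $\bar X$ be the compact space of global types finitely satisfiable in $X$. Each local rank $D(\cdot,\varphi,k)$ is bounded by an integer, and the condition $D(p,\varphi,k)\ge n$ is closed. So after well-ordering the pairs $(\varphi,k)$, compactness yields $p\in\bar X$ whose sequence of local ranks is lexicographically maximal.

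Let $N$ be a small model which is a representative of $e$. For every formula $\psi\in p|N$ take $a_\psi\in X$ satisfying $\psi$, and a global coheir of $\tp(a_\psi/N)$. This coheir lies in $\bar X$, as all $N$-conjugates of $a_\psi$ are in $X$. By compactness there is $q\in\bar X$ which extends $p|N$ and is finitely satisfiable in $N$. Then $q$ does not fork over $N$, so for all $\varphi$ and $k$
$$D(q,\varphi,k)=D(p|N,\varphi,k)\ge D(p,\varphi,k).$$
By maximality, equality holds throughout. Hence $p$ does not fork over $N$, and $\cb(p)\in\bdd(N)$.

For any representative $b$ there are models $N\ind_bN'$ over both of which $b$ is definable. Thus $\cb(p)\in\bdd(N)\cap\bdd(N')=\bdd(b)$. It follows that $\cb(p)\in\bdd(e)$.\qed

\smallskip
In finite rank, if $a$ and $b$ are finite and their algebraic closures intersect trivially, one can move $a$ to an independent copy by finitely many strong automorphisms over $a$ or over $b$. This is due to Lascar \cite{la}, and to Wagner \cite[Corollary 2.14]{plus} in the simple case. In general the conclusion requires trivial intersection of the {\em ultraimaginary} bounded closures, by \cite[Proposition 2.12]{plus} and its sharpening in \cite{ha}. The ordinary bounded closures govern what can be reached in the limit.

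\begin{corollary}
Let $a$ and $b$ be real tuples, and $G$ the group generated by $\Aut(\M/\bdd(a))$ and $\Aut(\M/\bdd(b))$. Then $\bdd(a)\cap\bdd(b)=\bdd(\emptyset)$ if and only if some global type finitely satisfiable in $Ga$ does not fork over $\emptyset$.
\end{corollary}
\pf Following \cite{ha}, we code $G$ by an ultraimaginary. Put $m=\bdd(a)$, and call $\sigma m$ and $\tau m$ equivalent if $\sigma^{-1}\tau\in G$. This is a well-defined invariant equivalence relation on $\tp(m)$, and the class $e$ of $m$ has stabilizer $G$. So $\bdd(e)\subseteq\bdd(a)\cap\bdd(b)$, and one direction follows from Theorem \ref{limit}.

Conversely, any $h\in\bdd(a)\cap\bdd(b)$ is fixed by $G$. So a global type finitely satisfiable in $Ga$ extends $\tp(a/h)$. If it does not fork over $\emptyset$, then $a\ind h$ and $h\in\bdd(\emptyset)$.\qed

\section{Elimination of supersimple ultraimaginaries}\label{sec4}

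It is observed in \cite[Remark 4.2]{plus} that the supremum of the ranks of $a$ over the representatives of $e$ is not a good measure. It becomes one if we record whether the supremum is attained.

\begin{definition}
Suppose $SU(a/\bdd(e))<\infty$. We put
$$\rho(a/e)=\sup\{SU(a/b)+1:\mbox{$b$ a representative of $e$}\}.$$
The {\em order} $o(a/e)$ is the smallest exponent in the Cantor normal form of $\rho(a/e)$.
\end{definition}

\begin{theorem}\label{order}
Suppose $SU(a/\bdd(e))<\infty$. Then
$$a\ind_{\cl_\alpha(e)}e\quad\Leftrightarrow\quad\alpha\ge o(a/e).$$
If $a$ is a representative of $e$, then $e$ is $\alpha$-eliminable if and only if $\alpha\ge o(a/e)$.
\end{theorem}
\pf Let $S$ be the set of all $SU_\alpha(a/b)$, where $b$ is a representative of $e$. If $S$ has a maximum $\gamma$, then $\omega^\alpha\gamma<\rho(a/e)\le\omega^\alpha(\gamma+1)$, so $o(a/e)\le\alpha$. If not, then $\lambda=\sup S$ is a limit ordinal and $\rho(a/e)=\omega^\alpha\lambda$, so $o(a/e)>\alpha$. We thus have to show that $a\ind_{\cl_\alpha(e)}e$ if and only if $S$ has a maximum.

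Suppose the maximum is attained at $b$, and let $b'$ be a representative with $a\ind^\alpha_bb'$. By Lemma \ref{rank}
$$SU_\alpha(a/b')\ge SU_\alpha(a/bb')=SU_\alpha(a/b)\ge SU_\alpha(a/b'),$$
whence $a\ind^\alpha_{b'}b$. So $a\ind_{\cl_\alpha(e)}b$ by Lemma \ref{key}.

Conversely, suppose $a\ind_{\cl_\alpha(e)}b$ for a representative $b$. Then for any representative $b'$
$$SU(a/\cl_\alpha(b))=SU(a/\cl_\alpha(e))\ge SU(a/\cl_\alpha(b')),$$
and $SU_\alpha(a/b)$ is the maximum of $S$ by Lemma \ref{rank}.

The second statement now follows from Lemma \ref{basic}.\qed

\begin{corollary}
Let $e$ be supersimple. Then $o(a/e)$ has the same value $o(e)$ for all representatives $a$ of ordinal rank, and there is such a representative $c$ with $\rho(c/e)=\omega^{o(e)}$.
\end{corollary}
\pf The value is the least $\alpha$ such that $e$ is $\alpha$-eliminable. For this $\alpha$ take $c$ as in Remark \ref{agree}. Then $\omega^\alpha=\omega^{o(c/e)}\le\rho(c/e)\le\omega^\alpha$.\qed

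\smallskip
Since $\omega^{o(a/e)}\le\rho(a/e)\le SU(a)+1$, Theorem \ref{order} contains feeble elimination. It can be much stronger.

\begin{example}
Consider differentially closed fields of characteristic $0$ with commuting derivations $\partial_1,\ldots,\partial_m$. A generic element $a$ has rank $\omega^m$ \cite{mc}. The common kernel $H_n$ of $\partial_1^n,\ldots,\partial_m^n$ is a vector space of dimension $n^m$ over the strongly minimal field of constants. Let $e$ be the coset of $a$ modulo $\bigcup_nH_n$. Then $b_n=(\partial_1^na,\ldots,\partial_m^na)$ is a representative, and $SU(a/b_n)=n^m$. If $b$ is any representative and $a'\equiv_ba$ with $a'\ind_ba$, then $a-a'$ lies in some $H_n$, so $SU(a/b)\le SU(a/a')<\omega$. Hence $\rho(a/e)=\omega$ and $o(e)=1$.

On the other hand, every representative has rank at least $\omega^m$ by the Lascar inequalities. As the derivatives of $a$ are algebraically independent, $\bdd(e)\subseteq\bigcap_n\bdd(b_n)=\bdd(\emptyset)$. So even over $\bdd(e)$, feeble elimination only shows that $e$ is $m$-eliminable.
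\end{example}

\begin{remark}
For order $0$ one cannot replace interboundedness by interdefinability, and elimination in finite rank in \cite[Theorem 4.6]{plus} has to be read in the weak sense. In an algebraically closed field of characteristic $0$, let $e$ be the class of a transcendental $t$ modulo interalgebraicity. A hyperimaginary definable over $e$ is interdefinable with a tuple in $\mathbb Q(t)$ which is invariant under $t\mapsto t+1$, hence constant. But $e$ is unbounded.
\end{remark}

We shall now see that every type of rank $\omega^{\alpha+1}$ obstructs $\alpha$-elimination. We use the relation of having small rank over one another, as in \cite[Example 2.9]{plus}. The point is to find parameters over which its classes are large enough.

\begin{proposition}\label{obstruct}
Suppose $SU(a/A)=\omega^{\alpha+1}$. Then there is a tame ultraimaginary $e$ with $A\subseteq\bdd(e)$ and $\rho(a/e)=\omega^{\alpha+1}$, which is not $\alpha$-eliminable.
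\end{proposition}
\pf Fix $n<\omega$. Take $B\supseteq A$ with $SU(a/B)=\omega^\alpha n$, and a Morley sequence $(c_i:i<\omega)$ in $\lstp(a/B)$. As $a\nind_AB$, this sequence is not independent over $A$. Let $k$ be minimal with $c_{k+1}\nind_Ac_0\ldots c_k$. Conjugating over $A$, we may assume $c_{k+1}=a$. Put $A_n=A\cup\{c_i:i<k\}$ and $a_n=c_k$. By minimality and indiscernibility,
$$a\ind_AA_n,\qquad a\nind_{A_n}a_n\qquad\mbox{and}\qquad SU(a/A_na_n)\ge\omega^\alpha n.$$
Since $a_n\equiv_Aa$, the forking implies that $SU(a/A_na_n)$ and $SU(a_n/A_na)$ are both $<\omega^{\alpha+1}$.

We may take the tuples $(A_na_n:n<\omega)$ independent over $Aa$. Then $A^*=\bigcup_nA_n$ is independent of $a$ over $A$, and $\bigcup_{m\not=n}A_m$ is independent of $aA_na_n$ over $A$. Hence $SU(a/A^*a_n)=SU(a/A_na_n)$.

Let $e$ be the class of $(A^*,a)$ modulo the relation between $(X,x)$ and $(Y,y)$ given by
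$$X=Y\ \land\ SU(x/Xy)<\omega^{\alpha+1}\ \land\ SU(y/Xx)<\omega^{\alpha+1};$$
this is an equivalence relation by the Lascar inequalities. Then $A^*$ is definable over every representative. Each $(A^*,a_n)$ lies in $e$ and is thus a representative, so $\rho(a/e)\ge\omega^{\alpha+1}$. If $b$ is any representative and $a'\equiv_ba$ with $a'\ind_ba$, then $(A^*,a')$ lies in $e$, and
$$SU(a/b)=SU(a/ba')\le SU(a/A^*a')<\omega^{\alpha+1}.$$
Thus $\rho(A^*a/e)=\rho(a/e)=\omega^{\alpha+1}$, and $e$ is not $\alpha$-eliminable by Theorem \ref{order}.

For tameness, suppose $e\ind_CD_0$ for all finite $D_0\subseteq D$. Then $A^*\ind_CD$. As $SU(a/A^*)<\infty$, there is a finite $D_0\subseteq D$ with $a\ind_{A^*CD_0}D$, whence $A^*a\ind_{CD_0}D$. Take a representative $b\ind_CD_0$. Conjugating over $A^*aCD_0$, we may assume $b\ind_{A^*aCD_0}D$. Then $b\ind_{CD_0}D$, and so $b\ind_CD$.\qed

\begin{corollary}
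A type of ordinal rank is $\Sigma_\alpha$-noetherian if and only if its rank is $<\omega^{\alpha+1}$.
\end{corollary}
\pf One direction is Example \ref{exnoeth}. A type of ordinal rank $\ge\omega^{\alpha+1}$ has an extension of rank $\omega^{\alpha+1}$, which is not $\Sigma_\alpha$-noetherian by Proposition \ref{obstruct} and Theorems \ref{order} and \ref{noeth}.\qed

\section{Elimination of tame ultraimaginaries}\label{sec5}

Noetherianity fails for many infinite tuples, even in a strongly minimal theory: An infinite Morley sequence modulo eventual equality is not weakly eliminable. We shall show that lack of tameness is the only obstacle to passing from noetherian types to the types analysable in them.

\begin{lemma}\label{tameover}
If $e$ is tame or $\Sigma$-eliminable, it is tame over $\cl_\Sigma(e)$. If $e$ is weakly eliminable, it is tame.
\end{lemma}
\pf Put $C=\cl_\Sigma(e)$. If $e$ is $\Sigma$-eliminable, then $e\ind_CB$ for all $B$. Suppose $e$ is tame and $e\ind_CB_0$ for all finite $B_0\subseteq B$. Choose a small $c\subseteq C$ with $\cl_\Sigma(c)=C$ and $B\ind_cC$. Then $e\ind_cB_0$ for all finite $B_0\subseteq B$, so $e\ind_cB$, and $e\ind_CB$ by Fact \ref{closure}.

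Finally, if $c\in\bdd(e)$ is a representative, then $e\ind_AB$ is equivalent to $c\ind_AB$, which has finite character.\qed

\smallskip
To proceed along an analysis, we need to know that independent parameters do not create new elements in the closure of $e$.

\begin{lemma}\label{step}
Let $\cl_\Sigma(e)=\cl_\Sigma(c)$, and suppose $c\in B$ and $e\ind^\Sigma_cB$.
\begin{enumerate}
\item $\cl_\Sigma(eB)=\cl_\Sigma(B)$.
\item If $\tp(a/B)$ is $\Sigma$-noetherian, then $e\ind^\Sigma_cBa$.
\end{enumerate}
\end{lemma}
\pf Fix a representative $b$ of $e$ with $b\ind^\Sigma_cB$.

(1) Clearly $\cl_\Sigma(B)\subseteq\cl_\Sigma(eB)$. Let $h\in\cl_\Sigma(eB)$; we check the hypothesis of Lemma \ref{key} for the tuple $Bh$. Consider a representative $b'$ of $e$ with $Bh\ind^\Sigma_bb'$. Since $c\in\cl_\Sigma(b)$, transitivity gives $B\ind^\Sigma_cbb'$. Since $c\in\cl_\Sigma(b')$, we obtain $B\ind^\Sigma_{b'}b$. But $b'B$ is a representative of $eB$, so $h\in\cl_\Sigma(b'B)$, and $Bh\ind^\Sigma_{b'}b$.

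Lemma \ref{key} now yields $Bh\ind^\Sigma_cb$, whence $h\ind^\Sigma_Bb$. As $h\in\cl_\Sigma(bB)$, we get $h\in\cl_\Sigma(B)$.

(2) By (1) and Theorem \ref{noeth}, applied to $eB$, there is a representative $b'$ of $eB$ with $a\ind^\Sigma_Bb'$. Choose $b''\equiv_{b'}b$ with $b''\ind_{b'}a$. As $B$ is definable over $b'$, the tuple $b''$ is a representative of $e$ with $b''\ind^\Sigma_cB$, and $a\ind^\Sigma_Bb'b''$. Therefore $b''\ind^\Sigma_cBa$.\qed

\begin{theorem}\label{tame}
Let $\N$ be the family of all $\Sigma$-noetherian types, and $C=\cl_\Sigma(e)$. If $e$ is tame over $C$ and $a$ is $\N$-analysable over a subset of $C$, then $a\ind_Ce$.

In particular, an ultraimaginary $e$ with an $\N$-analysable representative is $\Sigma$-eliminable if and only if it is tame over $\cl_\Sigma(e)$.
\end{theorem}
\pf Choose $c$ with $\cl_\Sigma(c)=C$ such that $\tp(a/c)$ is $\N$-analysable. Call a set $B$ {\em good} if $c\in B$ and $e\ind_CB$. Then $\{c\}$ is good, and by tameness so is the union of a small chain of good sets. By Lemma \ref{step}(2) and induction, if $B$ is good and $\bar b$ is any tuple of realizations of types in $\N$ over $B$, then $B\bar b$ is good.

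Suppose next that $B$ is good and $\tp(a'/B)$ is $\N$-internal, as witnessed by $B'\supseteq B$ and $\bar b$. Let $b$ be a representative of $e$ with $b\ind^\Sigma_cB$. Conjugating $B'\bar b$ over $Ba'$, we may assume $B'\ind_{Ba'}b$. As $B'\ind_Ba'$, we get $B'\ind_Bb$, whence $b\ind^\Sigma_cB'$. So $B'$ is good, and so is $B'\bar b$. Since $a'\in\dcl(B'\bar b)$, the set $Ba'$ is good.

Induction along an analysis of $a$ over $c$ now shows that $a\ind_Ce$. The second statement follows from Lemmas \ref{basic} and \ref{tameover}.\qed

\smallskip
Combining this with Example \ref{exnoeth} and Lemma \ref{tameover}, we obtain:

\begin{corollary}\label{tamerank}
\begin{enumerate}
\item A tame ultraimaginary with a representative analysable in types of rank $<\omega^{\alpha+1}$ is $\alpha$-eliminable.
\item If $e$ has a representative analysable in types of finite rank, then $e$ is tame if and only if it is tame over $\bdd(e)$, if and only if it is weakly eliminable.\qed
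\end{enumerate}
\end{corollary}

In a supersimple theory we can describe $\alpha$-eliminability for arbitrary ultraimaginaries.

\begin{corollary}\label{super}
Let $T$ be supersimple.
\begin{enumerate}
\item An ultraimaginary $e$ with a real representative $a$ is $\alpha$-eliminable if and only if it is tame over $\cl_\alpha(e)$ and $o(a_0/e)\le\alpha$ for all finite subtuples $a_0$ of $a$.
\item All tame ultraimaginaries are $\alpha$-eliminable if and only if all finite real tuples have rank $<\omega^{\alpha+1}$.
\end{enumerate}
\end{corollary}
\pf (1) If $e$ is $\alpha$-eliminable, it is independent of every set over $\cl_\alpha(e)$, so both conditions hold by Theorem \ref{order}. Conversely, by the same theorem the conditions imply $a\ind_{\cl_\alpha(e)}e$, and Lemma \ref{basic} applies.

(2) If finite real tuples have rank $<\omega^{\alpha+1}$, any real tuple is analysable in types of such rank, one coordinate at a time, and we use Corollary \ref{tamerank}. Otherwise there is a type of rank $\omega^{\alpha+1}$, and we use Proposition \ref{obstruct}.\qed

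\smallskip
It remains to ask whether analysability in finite rank is necessary for Corollary \ref{tamerank}(2) when $T$ is merely simple. Now there need not be a type of rank $\omega$ to which Proposition \ref{obstruct} could be applied. Instead we shall use the domination-equivalence class of a suitably closed tuple, built by the usual maximal forking arguments. Recall that stable theories \cite{pp} and supersimple theories \cite{bpw} eliminate hyperimaginaries.

\begin{theorem}\label{converse}
Consider the following conditions:
\begin{enumerate}
\item Every unbounded type is non-orthogonal to a type of $SU$-rank $1$.
\item Every ultraimaginary $e$ which is tame over $\bdd(e)$ is weakly eliminable.
\end{enumerate}
Then $(1)$ implies $(2)$. If $T$ eliminates hyperimaginaries, they are equivalent.
\end{theorem}
\pf $(1)\Rightarrow(2)$ Let $\Sigma$ be the family of types of rank $1$. Given $a$, put $c=\cb(a/\cl_\Sigma(\emptyset))$. If $c\in B$, $a\ind_cB$ and $SU(d/B)=1$, then $a\ind_c\cl_\Sigma(B)$ by Fact \ref{closure} and transitivity, so $a\ind_Bd$. Thus $\tp(a/c)$ is orthogonal to all types of rank $1$, and hence bounded. So every tuple is $\Sigma$-analysable, and (2) follows from Corollary \ref{tamerank}.

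$(2)\Rightarrow(1)$ Suppose $\tp(a/A)$ is unbounded and orthogonal to all types of rank $1$. We work over $A$ and suppress it from the notation; our ultraimaginary will be the pair formed by $A$ and a class of an $A$-invariant equivalence relation. By elimination of hyperimaginaries all tuples may be taken imaginary, and $\acl$ will denote imaginary algebraic closure.

Call a tuple $Z$ {\em foreign} if $Z\ind B$ and $SU(d/B)=1$ imply $Z\ind_Bd$. So $a$ is foreign. By finite character the union of a chain of foreign tuples is foreign. If $Z$ and $Z'$ are foreign and independent, then $ZZ'$ is foreign. Indeed, suppose $ZZ'\ind B$ and $SU(d/B)=1$. Then $Z\ind_Bd$, so $SU(d/BZ)=1$, and $Z'\ind BZ$ implies $Z'\ind_{BZ}d$.

Let us say that $X$ {\em controls} $Y$ if every foreign tuple independent of $X$ is independent of $Y$.

\begin{claim}
Let $Y$ be any set.
\begin{enumerate}
\item[(a)] Every foreign $M$ is contained in a foreign $M'$ which controls $Y$.
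\item[(b)] If $d\notin\acl(N)$ is an imaginary element, there is $N'\supseteq N$ which controls $Y$, such that $d\notin\acl(N')$.
\end{enumerate}
\end{claim}
\pfclaim (a) If $M$ does not control $Y$, there is a foreign $Z\ind M$ with $Y\nind_MZ$. Replace $M$ by the foreign tuple $MZ$ and continue, taking unions at limit stages. The process stops by local character.

(b) If $d$ is not algebraic over any member of a chain, it is not algebraic over its union. So by local character there is $N'\supseteq N$ with $d\notin\acl(N')$, such that $Yd\ind_{N'}N''$ for all $N''\supseteq N'$ with $d\notin\acl(N'')$. In particular $SU(d/N')=1$. If $Z$ is foreign and $Z\ind N'$, then $Z\ind_{N'}d$, so $d\notin\acl(N'Z)$. Hence $Y\ind_{N'}Z$, and $Z\ind Y$.\qed

\smallskip
We construct foreign tuples $a=M_0\subseteq M_1\subseteq\cdots$, and sets $N_{d,n}$ for all imaginary elements $d\in\acl(M_n)\setminus\acl(\emptyset)$. Given $M_n$, use (b) to choose $N_{d,n}$ controlling $M_n$ with $d\notin\acl(N_{d,n})$, and containing $N_{d,n-1}$ if that has been defined. Then use (a) to choose $M_{n+1}$ controlling all the $N_{d,n}$. Put $M=\bigcup_nM_n$ and $N_d=\bigcup_nN_{d,n}$. Then $M$ is foreign. For every $d\in\acl(M)\setminus\acl(\emptyset)$ we have $d\notin\acl(N_d)$, and by finite character $M$ and $N_d$ control each other.

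Write $X\sim Y$ if $X$ and $Y$ control each other. This is an invariant equivalence relation; let $e$ be the class of $M$ among the tuples of its sort. As $M\sim N_d$, every automorphism fixing $N_d$ stabilizes $e$. So $M$ and all the $N_d$ are representatives of $e$, and $\bdd(e)$ contains no imaginary outside $\acl(\emptyset)$. By elimination of hyperimaginaries, $\bdd(e)=\bdd(\emptyset)$.

\begin{claim}
For any $B$ we have $e\ind B$ if and only if $M\ind B$.
\end{claim}
\pfclaim Suppose $b\ind B$ for a representative $b$. Choose $M'\equiv_bM$ with $M'\ind_bB$. Then $M'\sim M$ and $M'\ind B$. Let $(M^i,M'^i:i<\lambda)$ be a long sequence of realizations of $\tp(MM'/B)$, independent over $B$. Then $(M'^i:i<\lambda)$ is independent over $\emptyset$, all $M^i$ and $M'^i$ are foreign, and $M^i\sim M'^i$.

A finite independent family of foreign tuples remains independent if we replace one member by a $\sim$-equivalent one, since the union of the other members is foreign. Replacing the $M'^i$ by the $M^i$ one at a time in any finite subfamily, we see that $(M^i:i<\lambda)$ is independent over $\emptyset$. By local character $M^i\ind B$ for some $i$, whence $M\ind B$. The converse is trivial.\qed

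\smallskip
It follows that $e$ is tame over $\bdd(e)=\bdd(\emptyset)$. As $a$ is unbounded, $e\nind M$, so $e$ is not weakly eliminable by Lemma \ref{basic}. This contradicts (2).\qed

\begin{remark}
For supersimple $T$, Corollary \ref{super} shows that ``tame over $\bdd(e)$'' can be replaced by ``tame'' in Theorem \ref{converse}. We have not been able to decide whether this is so in general, as the ultraimaginary constructed above is not known to be tame over sets which fork with $M$. Elimination of hyperimaginaries is needed in our proof because a hyperimaginary may become bounded over the union of a chain without being bounded over any member.
\end{remark}

\end{document}
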